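# Chaotic scattering with absorption: exact distributions for any number of channels and for all β

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering matrix of a chaotic cavity with uniform absorption is studied. Equivalently, the object is a block of the resolvent of a large random matrix, at a distance from the spectrum comparable to the level spacing. Its limiting density is found at every absorption rate, for $\beta=1,2,4$ with any number $M$ of channels, and for every $\beta>0$ when $M=1$. For rational $\beta$, the answer is a finite-dimensional integral in which a $\beta$-gas is coupled to a $4/\beta$-gas. This settles the case $\beta=1$ with $M$ odd, which was left open by Grabsch. The proofs use Jack polynomials and $z$-measures on partitions.

## 1. Introduction

This article determines the law of a random scattering matrix at a complex energy. The model is described first, and the formulae follow.

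### 1.1 Absorbing cavities

Throughout, $\theta=\beta/2$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Two settings are treated together:

- **(I)** $\beta=1,2$ or $4$, and $M\geq1$;
- **(II)** $\beta>0$, and $M=1$.

Let $H$ be an $N\times N$ matrix from the Gaussian orthogonal, unitary or symplectic ensemble in (I), and from the tridiagonal Gaussian $\beta$-ensemble [6] in (II). It is scaled so that its spectral density tends to a fixed semicircle. Matrix conventions are collected in Appendix A.

Fix an energy $E$ inside the semicircle. Write $a_0-i\pi\varrho$ for the value at $E+i0$ of the limit of $N^{-1}\operatorname{tr}(z-H)^{-1}$. Let $G(z)$ be the upper left $M\times M$ block of $(z-H)^{-1}$. For $\gamma>0$, set

$$K=\frac{1}{\pi\varrho}\Big[G\Big(E+\frac{i\gamma}{4\pi N\varrho}\Big)-a_0\Big],\qquad S=(1-iK)(1+iK)^{-1}.\tag{1.1}$$

Then $S$ is the scattering matrix of a cavity with $M$ ideal channels and dimensionless absorption rate $\gamma$, and $iK$ is its impedance [11]. The eigenvalues $R_1,\dots,R_M\in[0,1]$ of $S^\dagger S$ are the reflection eigenvalues. The question of their joint law was raised by Kogan, Mello and Liqun [21].

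### 1.2 Main results

The answer involves a random triple $\omega=(x,y,\delta)$, where $x$ and $y$ are summable non-increasing sequences of non-negative numbers and $\delta\ge0$. It records the scaled rows and columns of a random partition, and is defined in Section 2.4. Put

$$\varphi_\omega(R)=e^{-\delta(1-R)}\,\frac{\prod_j\big(1-(1-R)y_j\big)}{\prod_i\big(1+(1-R)x_i/\theta\big)^{\theta}},\tag{1.2}$$

$$q=\theta(M-1)+1,\qquad Z_M=\prod_{j=1}^M\frac{\Gamma(1+(j-1)\theta)\,\Gamma(1+j\theta)}{\Gamma(1+\theta)}.$$

**Proposition 1.** *In both settings and for every $\gamma>0$, the matrix $S$ converges in law as $N\to\infty$. The limiting density of the reflection eigenvalues on $[0,1)^M$ is*

$$\mathcal P(R)=\frac{(\theta\gamma)^{Mq}}{Z_M}\,|\Delta(R)|^\beta\,\Psi(R)\prod_{i=1}^M\frac{e^{-\theta\gamma R_i/(1-R_i)}}{(1-R_i)^{\theta(3M-2)+2}},\tag{1.3}$$

*where*

$$\Psi(R)=\Big\langle \mathbf 1_{\{y_1<1\}}\;\varphi_\omega(0)^{1/\theta-1}\prod_{i=1}^M\varphi_\omega(R_i)\Big\rangle_\omega .\tag{1.4}$$

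*The limiting density of $S$ itself is proportional to $\mathcal P(R)/|\Delta(R)|^\beta$.*

For rational $\beta$, the average (1.4) is an ordinary integral.

**Proposition 2.** *Let $\theta$ be rational. Let $k$ be the smallest non-negative integer for which $m=\theta(M+k)$ is an integer. Then $\delta=0$, $x_i=0$ for $i>k$, and $y_j=0$ for $j>m$. On $x_1>\dots>x_k>0$, $y_1>\dots>y_m>0$, the remaining variables have the density*

$$C_{k,m}\,\gamma^{\theta M^2}\,\frac{|\Delta(x)|^{\beta}\,|\Delta(y)|^{4/\beta}}{\prod_{i,j}(x_i+\theta y_j)^2}\prod_{i=1}^k x_i^{\theta-1}e^{-\gamma x_i}\prod_{j=1}^m y_j^{1/\theta-1}e^{-\gamma y_j},\tag{1.5}$$

*where*

$$C_{k,m}=\prod_{i=1}^k\prod_{j=1}^m(\theta i-j)^2\;\prod_{i=1}^k\frac{\Gamma(\theta)}{\Gamma(i\theta)^2}\;\prod_{j=1}^m\frac{\Gamma(1/\theta)}{\Gamma(j/\theta)^2}.$$

*In particular, for $\beta=1$ and $M=2m-1$,*

$$\Psi(R)=\frac{\gamma^{M^2/2}}{\sqrt{2\pi}\;m!\prod_{j=0}^{m-1}((2j)!)^2}\int_0^\infty\frac{e^{-\gamma s/2}\,ds}{\sqrt{s(1+s)\prod_{i=1}^M(1+(1-R_i)s)}}\int_{[0,1]^m}\Delta(y)^4\prod_{j=1}^m w_s(y_j)\,dy_j,\tag{1.6}$$

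*with*

$$w_s(y)=\frac{y(1-y)e^{-\gamma y}}{(s+y)^2}\prod_{i=1}^M\big(1-(1-R_i)y\big).$$

Several cases were known. For one channel, the density was found by Beenakker and Brouwer for $\beta=2$ [2], given by Fyodorov and Savin for $\beta=4$ [10], and found by Savin, Sommers and Fyodorov for $\beta=1$ [26]. The limit of weak absorption is treated for all $M$ in [2].

The closest work is that of Grabsch [12]. Starting from a formula of Jarosz, Vidal and Kanzieper for non-ideal leads [15], he expressed the joint density in setting (I) as an integral of dimension $\beta M/2$. This is the case $k=0$ above. For $\beta=1$ it requires $M$ to be even, and the problem of finding a similar representation for odd $M$ is stated as open in [12]. Equation (1.6) solves it. No exact formula appears to have been known for $\beta\neq1,2,4$.

Odd $M$ at $\beta=1$ and general $\beta$ present the same obstacle. At finite $N$, the density is a series over partitions that terminates only if $\beta M/2$ is an integer. Its terms are non-negative, however. The series can therefore be read as an average over a random partition, and the limit can be taken without summing it.

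## 2. Preliminary definitions

The known results needed below are gathered in this section. General references are [9, 23].

### 2.1 Partitions

A partition $\kappa$ is identified with its diagram, and $\kappa'$ is its conjugate. The box $(i,j)$ has arm $a=\kappa_i-j$ and leg $l=\kappa'_j-i$. With products taken over the boxes,

$$[u]_\kappa=\prod\big(u+j-1-\theta(i-1)\big),\qquad h_\kappa=\prod(a+\theta l+1),\qquad h'_\kappa=\prod(a+\theta l+\theta).$$

The weight $W_\kappa(u;\theta)=[u]_\kappa^2/(h_\kappa h'_\kappa)$ satisfies, box by box, the duality

$$W_\kappa(u;\theta)=W_{\kappa'}(-u/\theta;1/\theta).\tag{2.1}$$

If $\mu$ has at most $k$ rows and $\tilde\mu_i=\mu_i+\theta(k-i)$, multiplying the hooks row by row gives

$$W_\mu(\theta k;\theta)=\prod_{i=1}^k\frac{\Gamma(\theta)\,\Gamma(\tilde\mu_i+\theta)}{\Gamma(i\theta)^2\,\Gamma(\tilde\mu_i+1)}\prod_{i<j}\frac{(\tilde\mu_i-\tilde\mu_j)\,\Gamma(\tilde\mu_i-\tilde\mu_j+\theta)}{\Gamma(\tilde\mu_i-\tilde\mu_j+1-\theta)}.\tag{2.2}$$

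### 2.2 Jack polynomials

Let $P_\kappa$ be the monic Jack polynomial in $n$ variables with parameter $\alpha=1/\theta$, where $\kappa'_1\le n$. Its coefficients are rational in $\theta$ and non-negative for $\theta>0$. Moreover $P_\kappa(1^n)=[\theta n]_\kappa/h'_\kappa$. Set

$$c=\theta(n-1)+1.$$

Averages over the circular $\beta$-ensemble, whose density on the torus is proportional to $|\Delta(z)|^\beta$, satisfy [23, VI.10]

$$\big\langle P_\kappa(z)\overline{P_\lambda(z)}\big\rangle_{\mathrm C\beta\mathrm E_n}=\delta_{\kappa\lambda}\,\frac{h_\kappa P_\kappa(1^n)}{[c]_\kappa}.\tag{2.3}$$

Two results of Okounkov and Olshanski will be used. The first [24] is an integral formula. For $X=(X_1>\dots>X_{n+1})$, write $u\prec X$ if $X_{j+1}<u_j<X_j$ for $1\le j\le n$. Then

$$\int_{u\prec X}P_\lambda(u)\Delta(u)\prod_{i,j}|X_i-u_j|^{\theta-1}du=\Delta(X)^{2\theta-1}P_\lambda(X)\prod_{i=1}^n\mathrm B\big(\lambda_i+\theta(n+1-i),\theta\big).\tag{2.4}$$

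For the second, write $\kappa/n\to\omega$ if

$$\kappa_i/n\to x_i,\qquad \kappa'_j/n\to y_j,\qquad |\kappa|/n\to\delta+\textstyle\sum x_i+\sum y_j.$$

If this holds and $\kappa_1'\le n$, then [25]

$$\frac{P_\kappa(R_1,\dots,R_M,1^{n-M})}{P_\kappa(1^n)}\longrightarrow\prod_{i=1}^M\varphi_\omega(R_i)\tag{2.5}$$

uniformly on the torus $|R_i|=1$. The maximum principle extends this to $|R_i|\le1$.

### 2.3 Hypergeometric series

For $n$ variables with $|X_i|<1$, let

$$F(a,b;e;X)=\sum_{\kappa'_1\le n}\frac{[a]_\kappa[b]_\kappa}{[e]_\kappa}\frac{P_\kappa(X)}{h_\kappa},\qquad e>\theta(n-1).$$

The binomial theorem, Euler's transformation and Gauss's sum read [9, Ch. 13], [29]

$$\sum_\kappa[a]_\kappa\frac{P_\kappa(X)}{h_\kappa}=\prod_i(1-X_i)^{-a},\tag{2.6}$$

$$F(a,b;e;X)=F(e-a,e-b;e;X)\prod_i(1-X_i)^{e-a-b},\tag{2.7}$$

$$F(a,a;e;1^n)=\prod_{j=0}^{n-1}\frac{\Gamma(e-\theta j)\,\Gamma(e-2a-\theta j)}{\Gamma(e-a-\theta j)^2}\qquad(a<0).\tag{2.8}$$

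### 2.4 The $z$-measures

From now on, $W_\kappa=W_\kappa(-\theta M;\theta)\ge0$. One has $\sum_{|\kappa|=d}W_\kappa=(\theta M^2)_d/d!$ [16]. Hence, for $0<t<1$,

$$\operatorname{Prob}(\kappa)=(1-t)^{\theta M^2}\,t^{|\kappa|}\,W_\kappa\tag{2.9}$$

is a probability measure. It is the $z$-measure with $z=z'=-\theta M$.

The conditional laws given $|\kappa|=d$ do not depend on $t$, and they form a coherent system [16]. By the theorem of Kerov, Okounkov and Olshanski [17] (see also [3]), the ratios $\kappa_i/d$ and $\kappa'_j/d$ then converge jointly in law as $d\to\infty$. Call the limits $\hat x_i$ and $\hat y_j$. Their total sum is at most one.

Let $\tau$ be an independent gamma variable of shape $\theta M^2$ and rate $\gamma$. The triple $\omega$ of Section 1.2 is

$$x=\tau\hat x,\qquad y=\tau\hat y,\qquad \delta=\tau-\textstyle\sum x_i-\sum y_j.$$

Under (2.9), $|\kappa|$ is negative binomial. Therefore $\kappa/n\to\omega$ in law whenever $n\to\infty$ and $n(1-t)\to\gamma$.

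## 3. Circular ensembles of finite size

In this section, a circular analogue of (1.1) is solved exactly. Let $N=n+M$ with $n\ge M$, and put

$$p=\theta(N-1)+1=c+\theta M.$$

In (I), let $U$ belong to Dyson's circular ensemble of size $N$. In (II), let $U$ be the matrix of Killip and Nenciu [19]. Its eigenvalues form $\mathrm C\beta\mathrm E_N$, and its spectral weights at the first basis vector are independent of them and Dirichlet$(\theta,\dots,\theta)$. For $0\le r<1$, define

$$U=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad S_N(r)=A+rB(1-rD)^{-1}C,\qquad t=r^2,$$

where $A$ is $M\times M$. Let $R(r)$ denote the eigenvalues of $S_N(r)^\dagger S_N(r)$.

The law of $S_N(r)$ is determined by that of $R(r)$. In (I), it inherits from $U$ the invariance under the unitary action of Appendix A. In (II), the Verblunsky coefficients of $U$ are independent and rotation invariant [19], and rotating them all together multiplies $S_N(r)$ by a phase.

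At $r=0$, the reflection eigenvalues have the density [9, 19]

$$\frac1{J_N}|\Delta(R)|^\beta\prod_i(1-R_i)^{\theta(n-M+1)-1}.\tag{3.1}$$

Selberg's integral gives $J_N\sim Z_M(\theta n)^{-Mq}$ as $n\to\infty$.

In (II), Killip and Kozhan [18] proved that the eigenvalues $z_1,\dots,z_n$ of $D$ have a density on the unit polydisc proportional to

$$|\Delta(z)|^2\prod_{i,j=1}^n(1-z_i\bar z_j)^{\theta-1}.\tag{3.2}$$

**Lemma 3.** *For every bounded measurable symmetric function $f$,*

$$\big\langle f(R(r))\big\rangle=(1-t)^{np}\,\big\langle f(R(0))\,|\det(1+rD)|^{-2p}\big\rangle.$$

*Proof.* In (I), let $Z=\operatorname{diag}(0_M,r1_n)$ and

$$U'=-Z+(1-Z^2)^{1/2}\,U(1-ZU)^{-1}(1-Z^2)^{1/2}.$$

The upper left block of $U'$ is $S_N(r)$. The map $U\mapsto U'$ is an automorphism of the matrix ball that sends $0$ to $-Z$. By (A.1), the law of $U'$ has the density $(1-t)^{np}|\det(1+rD)|^{-2p}$ with respect to the circular ensemble.

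In (II), compute the determinant of

$$\begin{pmatrix}A&B\\ rC&rD-1\end{pmatrix}=\begin{pmatrix}1&0\\-B^\dagger&r-D^\dagger\end{pmatrix}U$$

in two ways. This gives $R(r)=\prod_i|u_i|^2$, where $u_i=(z_i-r)/(1-rz_i)$. Now change variables from $z$ to $u$ in (3.2). One has

$$|dz_i/du_i|=(1-t)|1+ru_i|^{-2}.$$

The Vandermonde factor, the double product and the Jacobian contribute this quantity with the exponents $n-1$, $n(\theta-1)$ and $2$. These add up to $p$. ∎

The next lemma is classical in (I). In (II) there is no group to average over, so a different argument is needed.

**Lemma 4.** *Let $P_\kappa(D)$ denote $P_\kappa$ evaluated at the eigenvalues of $D$. Then*

$$\Big\langle P_\kappa(D)\overline{P_\lambda(D)}\;\Big|\;R(0)=R\Big\rangle=\delta_{\kappa\lambda}\,\frac{h_\kappa}{[c]_\kappa}\,P_\kappa(R,1^{n-M}).\tag{3.3}$$

*Proof.* In (I), the joint law of $(A,D)$ is unchanged when the unitary action of size $n$ is applied to $D$ alone. Since $U$ is unitary, $D^\dagger D$ has the eigenvalues $(R,1^{n-M})$. The claim follows from (A.2).

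Setting (II) is treated in three steps.

*Step 1.* Let $X=(X_1>\dots>X_n>0)$ and $s\ge0$. It is claimed that

$$\int_{u\prec(X,0)}P_\lambda(u)\Delta(u)\prod_j u_j^s\prod_{i,j=1}^n|X_i-u_j|^{\theta-1}du=b_\lambda(s)\,\Delta(X)^{2\theta-1}P_\lambda(X)\prod_iX_i^{s+\theta},\tag{3.4}$$

where $b_\lambda(s)=\prod_i\mathrm B(s+\lambda_i+\theta(n-i)+1,\theta)$. This is a form of the $Q$-operator identity of Kuznetsov, Mangazeev and Sklyanin [22].

For $s=\theta-1+d$ with $d=0,1,2,\dots$, Eq. (3.4) is (2.4) with $X_{n+1}=0$ and the partition $\lambda+(d^n)$. Divide both sides by $\prod X_i^s$. Each side then has the form $\int\rho^s\,d\nu(\rho)$ for a positive measure $\nu$ on $(0,1]$. On the left, $\rho=\prod_j(u_j/X_j)$. On the right, $\nu$ is a multiplicative convolution of beta densities. The two measures $\rho^{\theta-1}\nu$ have the same moments, so they coincide. This proves (3.4).

Next, normalise the integrand with $\lambda=\emptyset$ and $s=0$ to a probability density. The product $b_\emptyset(s)$ telescopes to a multiple of $\Gamma(s+1)/\Gamma(s+1+\theta n)$. Thus $\rho$ has the law Beta$(1,\theta n)$ for every $X$. As $X\to1^n$, interlacing forces $u_1,\dots,u_{n-1}\to1$, and (3.4) becomes

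$$\frac{b_\lambda(s)}{b_\emptyset(0)}P_\lambda(1^n)=\theta n\int_0^1\rho^s(1-\rho)^{\theta n-1}P_\lambda(\rho,1^{n-1})\,d\rho.\tag{3.5}$$

*Step 2.* Let $\theta\geq1$ and $s\ge0$ be integers. For a polynomial $f$, Stokes' formula gives

$$\int_{|z|<1}f(z,\bar z)\,d^2z=\frac1{2i}\oint_{|z|=1}dz\int_0^{\bar z}f(z,u)\,du.$$

Apply it in each variable to the integral of $\prod|z_i|^{2s}P_\kappa(z)P_\lambda(\bar z)$ against (3.2). On the torus, $1-z_iu_j=z_i(\bar z_i-u_j)$. The result is

$$\frac1{(2i)^n}\oint dz\,P_\kappa(z)\Delta(z)\prod_iz_i^{s+n(\theta-1)}\int_0^{\bar z_1}\!\!\cdots\!\int_0^{\bar z_n}P_\lambda(u)\Delta(u)\prod_ju_j^s\prod_{i,j}(\bar z_i-u_j)^{\theta-1}du.$$

The inner integral is a polynomial in $X=\bar z$. Its integrand is antisymmetric in $u$, so for real ordered $X$ its domain may be replaced by $u\prec(X,0)$. It therefore equals the right side of (3.4), up to a sign depending only on $n$ and $\theta$.

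On the torus,

$$\Delta(z)\Delta(\bar z)^{2\theta-1}=\pm|\Delta(z)|^{2\theta}\prod_i z_i^{-(n-1)(\theta-1)}.$$

The powers of $z_i$ thus combine into $dz_i/z_i$, and what remains is the circular average (2.3). Normalising by the case $s=0$, $\kappa=\lambda=\emptyset$, and using (3.5), one gets

$$\Big\langle R(0)^sP_\kappa(D)\overline{P_\lambda(D)}\Big\rangle=\delta_{\kappa\lambda}\frac{h_\kappa}{[c]_\kappa}\,\theta n\int_0^1\rho^s(1-\rho)^{\theta n-1}P_\kappa(\rho,1^{n-1})\,d\rho.\tag{3.6}$$

*Step 3.* Fix $n,s,\kappa,\lambda$. The right side of (3.6) is rational in $\theta$, and so is the left side. Indeed, the coefficients of $\det(z-D)$ are polynomials in the Verblunsky coefficients and their conjugates [18]. These variables are independent and rotation invariant. Their squared moduli are Beta$(1,j\theta)$ with $1\le j\le n$, apart from one of modulus one. All their moments are therefore rational in $\theta$.

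It follows that (3.6) holds for every $\theta>0$. Since $R(0)$ has the law Beta$(1,\theta n)$ and $s$ is any non-negative integer, (3.6) is equivalent to (3.3). ∎

Define $\mathcal N_\kappa=[\theta n]_\kappa/[c]_\kappa$ if $\kappa'_1\le n$. If $\kappa'_1>n$, then $\mathcal N_\kappa$ and every product containing it are set to zero.

**Proposition 5.** *In both settings, for $0<r<1$, the density of $R(r)$ is*

$$\mathcal P_N(R)=\frac{(1-t)^{Mq}}{J_N}\,|\Delta(R)|^\beta\,\Psi_N(R)\prod_{i=1}^M\frac1{(1-R_i)^{\theta(3M-2)+2}}\Big(\frac{1-R_i}{1-tR_i}\Big)^{p+\theta M},\tag{3.7}$$

*where, with $\kappa$ distributed according to (2.9),*

$$\Psi_N(R)=\Big\langle\mathcal N_\kappa\,\frac{P_\kappa(R,1^{n-M})}{P_\kappa(1^n)}\Big\rangle_\kappa.\tag{3.8}$$

*Proof.* Expand $\det(1+rD)^{-p}$ and its conjugate by (2.6). The series converge absolutely and uniformly, because $|P_\kappa(D)|\le P_\kappa(1^n)$. By Lemmas 3 and 4, $\mathcal P_N$ is the density (3.1) multiplied by

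$$(1-t)^{np}\,F\big(p,p;c;\,t(R,1^{n-M})\big).$$

Since $c-p=-\theta M$, Eq. (2.7) turns this factor into

$$(1-t)^{Mq+\theta M^2}\,F\big(-\theta M,-\theta M;c;\,t(R,1^{n-M})\big)\prod_i(1-tR_i)^{-p-\theta M}.$$

Finally,

$$\frac{[-\theta M]_\kappa^2}{[c]_\kappa h_\kappa}=\frac{W_\kappa\,\mathcal N_\kappa}{P_\kappa(1^n)},$$

so $(1-t)^{\theta M^2}$ times the last series equals $\Psi_N$. ∎

In setting (I), the passage from a Poisson kernel to a hypergeometric function of matrix argument is the method of [15].

## 4. The large $N$ limit

The limit is first computed for the circular model and then transferred to (1.1).

### 4.1 Circular ensembles

**Proposition 6.** *Let $t=e^{-\gamma/N}$. Then $\mathcal P_N\to\mathcal P$ in $L^1([0,1]^M)$, so $\mathcal P$ is a probability density. As $\gamma\to\infty$, it concentrates at $R=0$.*

*Proof.* The first task is to control $\mathcal N_\kappa$, which is unbounded when $\theta>1$. For a box $(i,j)$ with $i\le n$, put $u=\theta(n-i)+j\ge1$. Let $\sigma$ be the sum of $1/u$ over the boxes of $\kappa$. Then

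$$\mathcal N_\kappa=\prod\Big(1+\frac{\theta-1}u\Big)\le e^{\theta\sigma},\qquad \frac{[c]_\kappa}{[c-\frac12]_\kappa}=\prod\Big(1-\frac1{2u}\Big)^{-1}\ge e^{\sigma/2}.$$

Hence both $\mathcal N_\kappa$ and $\mathcal N_\kappa^{1+1/\beta}$ are at most $[\theta n]_\kappa/[c-\frac12]_\kappa$. By (2.8),

$$\sum_{\kappa_1'\le n}W_\kappa\frac{[\theta n]_\kappa}{[c-\frac12]_\kappa}=\prod_{j=0}^{n-1}\frac{\Gamma(\theta j+\frac12)\,\Gamma(\theta j+\frac12+2\theta M)}{\Gamma(\theta j+\frac12+\theta M)^2}.$$

The $j$th factor is $1+\theta M^2/j+O(j^{-2})$, so the product is $O(n^{\theta M^2})$. Since $n(1-t)\le\gamma$,

$$\big\langle\mathcal N_\kappa+\mathcal N_\kappa^{1+1/\beta}\big\rangle_\kappa\le \mathrm{const}\cdot\gamma^{\theta M^2},\tag{4.1}$$

with a constant depending only on $\beta$ and $M$. The ratio of Jack polynomials in (3.8) lies in $[0,1]$. The quantity averaged in (3.8) is therefore uniformly integrable.

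By Section 2.4 and Skorokhod's theorem, it may be assumed that $\kappa/n\to\omega$ almost surely. The event $y_1=1$ has probability zero, because $\tau$ has a density. If $y_1>1$, then $\mathcal N_\kappa=0$ for large $n$. If $y_1<1$, then $u/n$ is bounded below on $\kappa$, and

$$\log\mathcal N_\kappa=(\theta-1)\sigma+O(1/n).$$

To find the limit of $\sigma$, treat the first $d$ rows and the first $d$ columns as Riemann sums. Every other box has $i,j\le|\kappa|/d$. Letting $n\to\infty$ and then $d\to\infty$ gives

$$\sigma\longrightarrow\frac\delta\theta+\sum_i\int_0^{x_i}\frac{dv}{\theta+v}+\sum_j\int_0^{y_j}\frac{dv}{\theta(1-v)}=-\frac1\theta\log\varphi_\omega(0).$$

Thus $\mathcal N_\kappa\to\varphi_\omega(0)^{1/\theta-1}$. Together with (2.5) and uniform integrability, this proves $\Psi_N(R)\to\Psi(R)$.

Put $v=R/(1-R)$ and $b=\theta(3M-2)+2$. Then

$$\Big(\frac{1-R}{1-tR}\Big)^{p+\theta M}=\big(1+(1-t)v\big)^{-p-\theta M}\longrightarrow e^{-\theta\gamma v}.$$

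With the asymptotics of $J_N$, this shows that $\mathcal P_N\to\mathcal P$ pointwise. For large $N$, Bernoulli's inequality bounds the left side by $(1+\theta\gamma v/(2b))^{-b}$. This compensates the factor $(1-R)^{-b}=(1+v)^b$. By (4.1), the densities $\mathcal P_N$ are therefore uniformly bounded, and they converge in $L^1$.

Equation (4.1) also gives

$$\mathcal P(R)\le\mathrm{const}\cdot\gamma^{Mq+\theta M^2}\prod_i(1+v_i)^be^{-\theta\gamma v_i}.$$

As $\gamma\to\infty$, this tends to zero uniformly outside any neighbourhood of $R=0$. ∎

### 4.2 Gaussian ensembles

The transfer rests on a soft property of random Herglotz functions, in the spirit of Aizenman and Warzel [1].

Let $\{\xi_j\}$ be the $\mathrm{Sine}_\beta$ process of unit density, and let $\mu=\sum_jg_jg_j^\dagger\,\delta_{\xi_j}$. In (I), the $g_j$ are independent standard Gaussian vectors with $M$ real, complex or quaternion components, normalised by $\langle g_jg_j^\dagger\rangle=1$. In (II), the $g_jg_j^\dagger$ are independent gamma variables of shape $\theta$ and mean one. In both cases they are independent of the $\xi_j$.

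**Lemma 7.** *Let*

$$K_N(\zeta)=Q_N+\frac1\pi\int\Big(\frac1{\zeta-\xi}+\frac\xi{1+\xi^2}\Big)d\mu_N(\xi),$$

*where $Q_N$ is a random Hermitian matrix and $\mu_N$ is a random positive matrix measure integrating $(1+\xi^2)^{-1}$. Suppose that*

1. *$\mu_N\to\mu$ in law for the vague topology;*
2. *for every $\epsilon>0$, $\lim_{L\to\infty}\limsup_{N\to\infty}\operatorname{Prob}(\|K_N(iL)+i\|>\epsilon)=0$.*

*Then $(1-iK_N)(1+iK_N)^{-1}$, evaluated at $\zeta=i\gamma/(4\pi)$, converges to the law described in Proposition 1.*

*Proof.* For $L'>0$,

$$\int_{|\xi|>L'}\frac{\operatorname{tr}d\mu_N(\xi)}{\xi^2}\le-\frac{2\pi}{L'}\operatorname{Im}\operatorname{tr}K_N(iL').$$

By the second hypothesis, the right side tends to zero in probability as $N\to\infty$ and then $L'\to\infty$. The first hypothesis now shows that, for fixed $L$,

$$K_N(\zeta)-K_N(iL)\longrightarrow\frac1\pi\int\Big(\frac1{\zeta-\xi}-\frac1{iL-\xi}\Big)d\mu(\xi)$$

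in law. Let $L\to\infty$ and use the second hypothesis again. For any two sequences satisfying the hypotheses, the bounded Lipschitz distance between the laws of $K_N(\zeta)$ then tends to zero. It suffices to prove the conclusion for one such sequence.

Write the eigenvalues of $U$ as $e^{-2\pi i\xi_j/N}$. Let $v_j$ consist of the first $M$ components of the corresponding eigenvector. Take

$$K_N(\zeta)=\sum_{j=1}^Nv_jv_j^\dagger\cot\frac{\pi(\zeta-\xi_j)}N,\qquad \mu_N=\sum_{j=1}^N\sum_{d\in\mathbb Z}Nv_jv_j^\dagger\,\delta_{\xi_j+dN}.$$

The points converge to $\mathrm{Sine}_\beta$ [20, 28]. The weights are independent of the points, and any finite number of them converge to independent copies of $g_jg_j^\dagger$. The first hypothesis is thus satisfied.

At $\zeta=i\gamma/(4\pi)$ and $r=e^{-\gamma/(2N)}$, the matrix $iK_N(\zeta)$ is the upper left block of $(1+rU)(1-rU)^{-1}$. By the Schur complement formula, this block equals $(1+rS_N(r))(1-rS_N(r))^{-1}$. Hence

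$$(1-iK_N)(1+iK_N)^{-1}=-rS_N(r).$$

Proposition 6 and the invariance of $S_N(r)$ give the required limit. The last statement of Proposition 6 gives the second hypothesis. ∎

*Proof of Proposition 1.* Let $\lambda_j$ be the eigenvalues of $H$, and let $v_j$ consist of the first $M$ components of its eigenvectors. Put $z=E+\zeta/(N\varrho)$. The function $K_N(\zeta)=(G(z)-a_0)/(\pi\varrho)$ has the form required in Lemma 7, with

$$\mu_N=\sum_jNv_jv_j^\dagger\,\delta_{N\varrho(\lambda_j-E)}.$$

The weights are independent of the eigenvalues and have the same law as in the circular case [6, 9]. The points converge to $\mathrm{Sine}_\beta$ [27]. This gives the first hypothesis.

For the second, take $\zeta=iL$ and set $s_N=N^{-1}\sum_j(z-\lambda_j)^{-1}$. The local law of Bourgade, Mody and Pain [5] implies

$$\limsup_{N\to\infty}\big\langle|s_N-a_0+i\pi\varrho|^2\big\rangle=O(L^{-2}).$$

Given the eigenvalues, $G(z)$ has mean $s_N1$. The Haar or Dirichlet weights $v_jv_j^\dagger$ have variances $O(N^{-2})$ and covariances $O(N^{-3})$. The conditional variance of each entry of $G(z)$ is therefore at most a constant times

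$$N^{-2}\sum_j|z-\lambda_j|^{-2}=\varrho\,|\operatorname{Im}s_N|/L.$$

The second hypothesis follows, and Lemma 7 applies. ∎

Proposition 2 is a statement about the measure (2.9) alone. Its proof is in Appendix B.

As a check, take $\beta=2$ and $M=1$. Then $k=0$, $m=1$, and

$$\Psi(R)=\gamma\int_0^1e^{-\gamma y}\big(1-(1-R)y\big)\,dy.$$

This gives

$$\mathcal P(R)=\frac{e^{-\gamma/(1-R)}}{(1-R)^3}\Big[\gamma(e^\gamma-1)+(1+\gamma-e^\gamma)(1-R)\Big],$$

which is the formula of [2]. More generally, if $M=1$ and $\theta=a/b$ in lowest terms, then $k=b-1$ and $m=a$. For example, $\beta=6$ gives a triple integral and $\beta=3$ a fourfold one.

## 5. Further applications

### 5.1 The Green function

Write $K=X-iY$ with $X$ and $Y$ Hermitian and $Y>0$. The Cayley transform in (1.1) carries the invariant measure $\det(1-S^\dagger S)^{-2q}\,dS$ to a multiple of $(\det Y)^{-2q}\,dX\,dY$ [8]. Also,

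$$1-S^\dagger S=4(1-iK^\dagger)^{-1}\,Y\,(1+iK)^{-1}.$$

The numbers $R_i/(1-R_i)$ are thus the eigenvalues of $\frac14Y^{-1}(K+i)^\dagger(K+i)$. By Proposition 1, the limiting joint density of all entries of $K$ is proportional to

$$\frac{|\det(1+iK)|^{\beta M}}{(\det Y)^{\theta(3M-2)+2}}\,\exp\Big(-\frac{\beta\gamma}8\operatorname{tr}\big[Y+Y^{-1}(1+X^2)\big]\Big)\,\Psi(R).\tag{5.1}$$

For $M=1$, this is the joint law of the local density of states and the real part of the local Green function, for every $\beta>0$.

Non-ideal leads replace $K$ by $\Lambda K\Lambda$, where $\Lambda$ is a fixed positive diagonal matrix [11]. Hence (5.1) also determines the law of $S$ for arbitrary couplings.

### 5.2 A Pfaffian for an odd number of channels

De Bruijn's formula [9] evaluates the inner integral in (1.6):

$$\frac1{m!}\int_{[0,1]^m}\Delta(y)^4\prod_jw_s(y_j)\,dy_j=\operatorname{Pf}\Big[(b-a)\int_0^1y^{a+b-1}w_s(y)\,dy\Big]_{a,b=0}^{M}.$$

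For $\beta=1$ and $M$ odd, the joint density is therefore a single integral of a Pfaffian of order $M+1$.

### 5.3 Other Hamiltonians

The proof in Section 4.2 used only two properties of the eigenvalues. They must converge to $\mathrm{Sine}_\beta$ at the energy $E$. In addition, $s_N$ must tend to $a_0-i\pi\varrho$ in probability as $N\to\infty$ and then $L\to\infty$.

In setting (I), Proposition 1 therefore holds for every ensemble with these properties, provided that the channels are attached along $M$ orthonormal vectors that are Haar distributed and independent of $H$. Complex Wigner matrices with sub-Gaussian entries are an example, by [4] and [7].

## 6. Conclusion

The law of the scattering matrix with absorption has been obtained in a single form, Eq. (1.3). It covers the three Dyson classes with any number of channels, and one channel for all $\beta>0$.

The arithmetic of $\beta$ enters only through the shape of a random partition. If $\beta M/2$ is an integer, the partition has that many columns, and a $4/\beta$-ensemble results. For the other rational cases, finitely many long rows appear as well. For $\beta=1$ and $M$ odd there is exactly one, and it produces the non-compact integral in (1.6). For irrational $\beta$, the average (1.4) has not been reduced to a finite-dimensional integral.

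The joint law at several complex energies, and the chiral and superconducting symmetry classes, are not treated here.

## Appendix A. Matrix balls

In setting (I), the matrices $U$, $A$, $D$ and $S$ are complex symmetric for $\beta=1$, arbitrary complex for $\beta=2$, and complex self-dual of doubled size for $\beta=4$. In the last case, eigenvalues and singular values come in equal pairs. Each pair is counted once, also in traces and determinants.

The unitary action is $X\mapsto VXV'$ with $V$ unitary. Here $V'$ is the transpose of $V$ for $\beta=1$, an independent unitary matrix for $\beta=2$, and the dual of $V$ for $\beta=4$. The orbits are labelled by the eigenvalues $R$ of $X^\dagger X$. The radial part of Lebesgue measure is a multiple of $|\Delta(R)|^\beta dR$. The circular ensemble is the invariant probability measure on the unitary matrices of the given type.

Two classical facts are used. First [14], let an automorphism of the ball $\{\|X\|<1\}$ of size $N$ send $0$ to $Z$. It maps the circular ensemble to the measure with relative density

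$$\frac{\det(1-Z^\dagger Z)^{p}}{|\det(1-Z^\dagger U)|^{2p}},\qquad p=\theta(N-1)+1.\tag{A.1}$$

Second, Schur orthogonality for the decomposition of the polynomials under the unitary action [8, Ch. XI] gives, for $X$ of size $n$,

$$\int P_\kappa(VXV')\,\overline{P_\lambda(VXV')}\,dV=\delta_{\kappa\lambda}\,\frac{h_\kappa}{[c]_\kappa}\,P_\kappa(X^\dagger X),\tag{A.2}$$

where $dV$ is the normalised Haar measure of the acting group.

## Appendix B. Proof of Proposition 2

Let $t=e^{-\gamma/N}$. Since $-\theta M=\theta k-m$, the factor of $[-\theta M]_\kappa$ at the box $(k+1,m+1)$ vanishes. Only partitions avoiding this box have positive weight. Such a partition consists of three pieces:

- its intersection with the $k\times m$ rectangle;
- the rows $\mu_i=(\kappa_i-m)_+$, $i\le k$, to the right of the rectangle;
- the columns $\nu_j=(\kappa'_j-k)_+$, $j\le m$, below it.

All other rows and columns are bounded, and so is $|\kappa|-|\mu|-|\nu|$. This proves the first assertion.

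Hooks of boxes outside the rectangle stay within their own piece. Using the duality (2.1) for the columns, one obtains

$$W_\kappa=T_\kappa\;W_\mu(\theta k;\theta)\;W_\nu(m/\theta;1/\theta),\tag{B.1}$$

where $T_\kappa$ is the contribution of the boxes in the rectangle.

**Pointwise limit.** Let $\mu/n\to x$ and $\nu/n\to y$, each with distinct positive coordinates. The rectangle is then full, and

$$T_\kappa\sim\prod_{i\le k,\,j\le m}\frac{(\theta i-j)^2}{n^2(x_i+\theta y_j)^2}.$$

Equation (2.2) and Stirling's formula give

$$W_\mu(\theta k;\theta)\sim n^{\theta k^2-k}\,\Delta(x)^{2\theta}\prod_{i=1}^k\frac{\Gamma(\theta)}{\Gamma(i\theta)^2}\,x_i^{\theta-1}.$$

The same formula holds for $\nu$, with $(\theta,k,x)$ replaced by $(1/\theta,m,y)$. The total power of $n$ in (B.1) is

$$\theta k^2+m^2/\theta-2km-k-m=\theta M^2-k-m.$$

Consequently $n^{k+m}\operatorname{Prob}(\kappa)$ tends to (1.5).

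**Domination.** A box $(i,j)$ of $\kappa$ inside the rectangle has arm at least $\mu_i$ and leg at least $\nu_j$. A box of the rectangle that is missing from $\kappa$ has $\mu_i=\nu_j=0$. In all cases, therefore,

$$T_\kappa\le\mathrm{const}\prod_{i,j}(1+\mu_i+\nu_j)^{-2}.$$

Only boundedly many $\kappa$ share the same $(\mu,\nu)$. Spread their probability uniformly over the cell

$$1+\mu_i\le nx_i<2+\mu_i,\qquad 1+\nu_j\le ny_j<2+\nu_j.$$

By (2.2) and (B.1), the resulting density is at most a constant, independent of $n$, times $g(x,y)\,e^{-\gamma(\sum x_i+\sum y_j)/2}$, where

$$g(x,y)=\frac{\prod_{i<i'}\max(x_i,x_{i'})^{2\theta}\prod_{j<j'}\max(y_j,y_{j'})^{2/\theta}}{\prod_{i,j}\max(x_i,y_j)^2}\prod_ix_i^{\theta-1}\prod_jy_j^{1/\theta-1}.$$

It remains to show that this bound is integrable. Fix an ordering $s_1<\dots<s_{k+m}$ of all the variables. Suppose that the $d$ smallest consist of $k_d$ of the $x_i$ and $m_d$ of the $y_j$. Put $e_d=(m_d-\theta k_d)^2/\theta$. Counting degrees as above gives, on this sector,

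$$g\prod_d ds_d=s_{k+m}^{\theta M^2}\prod_{d<k+m}\Big(\frac{s_d}{s_{d+1}}\Big)^{e_d}\prod_d\frac{ds_d}{s_d}.$$

Every $e_d$ is positive. If $k_d=0$, then $m_d\ge1$. If $1\le k_d\le k$, then $\theta k_d$ is not an integer, since otherwise $k-k_d$ would contradict the minimality of $k$. The bound is thus integrable, and dominated convergence proves (1.5).

Finally, let $\beta=1$ and $M=2m-1$. Then $k=1$. Substituting $x_1=s/2$ in (1.4) and (1.5), and symmetrising in $y$, gives (1.6). ∎
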